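\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\nn}{{\boldsymbol{n}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pair}[1]{{\sqcap}_{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\Perm}{Perm}

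\begin{document}

\title[Projective Versions by Renaming Points]{Projective Versions of Spatial Partition Quantum Groups by Renaming Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short, self-contained proof of Faroß's theorem that the projective version of a spatial partition quantum group is of the same kind, including the formula for its category. The proof consists of a counting argument, one use of unitarity and a renaming of points. It needs neither Tannaka-Krein duality nor a reduction to the base partitions of Cébron-Weber. Instead, this reduction comes out as a special case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Spatial partition quantum groups are compact matrix quantum groups~\cite{woronowicz87} whose intertwiners are described by partitions of a three-dimensional array of points. They are due to Cébron-Weber~\cite{cebron16} and include the easy quantum groups of Banica-Speicher~\cite{banica09} and Tarrago-Weber~\cite{tarrago17}.

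The points of a spatial partition on $m$ levels come in white and black columns of $m$ points each. A white column stands for the fundamental representation $u^\circ = u$, a black column for a conjugate representation $u^\bullet$, and a word $x$ in the two colors for the corresponding tensor product $u^x$. Cébron-Weber have $u^\bullet = \overline{u}$. Faroß~\cite{faross24} admits more general base partitions, for which $u^\bullet$ can differ from $\overline{u}$, and we work in this generality.

The projective version $PG$ of a quantum group $G$ is defined by the representation $u \otimes \overline{u}$. For easy quantum groups, it has been studied with partitions by Banica-Vergnioux~\cite{banica10b}, Banica-Curran-Speicher~\cite{banica10a} and Banica-Mészáros~\cite{banica15}. The principle behind this is that the representations of $PG$ form a full subcategory of those of $G$, see Gromada~\cite[Section~2]{gromada22}. Faroß described $PO_n$ by spatial partitions in~\cite{faross22} and settled the general case in~\cite{faross24}.

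\subsection*{Main results}

We give a simpler proof of the main theorem of~\cite{faross24}, namely Theorem~2 there together with its extension Theorem~5.6. All numbering and comparisons refer to the arXiv version of November 2024. The map $\Flat_{m,z}$ cuts each column of a partition into $\abs{z}$ columns, see Example~\ref{ex:flat}.

\begin{maintheorem}[Corollary~\ref{cor:projective}]\label{thm:A}
If $G$ is a spatial partition quantum group with category $\CC \subseteq \PP^{(m)}$, then $PG$ is a spatial partition quantum group with category $\Flat_{m,{\circ}{\bullet}}^{-1}(\CC)$. Likewise, for each nonempty word $z$, the quantum group $G^z$ defined by $u^z$ is a spatial partition quantum group with category $\Flat_{m,z}^{-1}(\CC)$.
\end{maintheorem}

The only earlier proof known to us is Faroß's. It replaces $G$ by a model obtained from Tannaka-Krein duality~\cite{woronowicz88} and determines $u^\bullet$ from the uniqueness of conjugates. It then arranges $u^\bullet = \overline{u}$, using a second functor $\Perm_{\sigma,\tau}$ and the universal property of the model. Next, it takes $\overline{u^z}$ as the conjugate of $u^z$, builds unitary intertwiners between the resulting tensor products and those of $u^\circ$ and $u^\bullet$, and computes their effect on the partition maps. Finally, it transports the result back to $G$.

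We assign to the black color the representation $u^{\overline{z}}$ of the conjugate word instead. Every tensor product that has to be considered for $G^z$ is then itself one of the $u^x$, whatever $u^\bullet$ is. Hence its intertwiners are given by the hypothesis on $G$, up to the names of the points. The one fact needed about representations is that $u^{\overline{z}}$ and $\overline{u^z}$ agree up to the order of the indices, and this is read off from a single fixed vector. Thus Tannaka-Krein duality, the composition rule for partition maps, the uniqueness of conjugates and the functor $\Perm_{\sigma,\tau}$ all drop out.

It does not matter for this argument how the points are renamed. Another choice gives \cite[Theorem~1]{faross24}, which was previously an ingredient of the proof.

\begin{maintheorem}[Corollary~\ref{cor:base}]\label{thm:B}
Every spatial partition quantum group has a category containing the base partitions of Cébron-Weber.
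\end{maintheorem}

We keep several ideas from earlier work, besides the full subcategory principle. Flattening comes from \cite[Remark~2.4]{cebron16} and, with colors, from~\cite{faross24}. Lemma~\ref{lem:matching} is a form of \cite[Propositions~3.10 and~3.11]{faross24}. We prove it by the same nesting and by a direct version of the through-block count used there, for which see also~\cite{freslon16}. The link between unitarity and fixed vectors in Lemma~\ref{lem:conjugate} is standard, see for example~\cite{gromada20}. None of these sources is needed to follow the proofs.

\subsection*{Overview}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:comb} contains the counting argument and defines the renaming. Section~\ref{sec:qg} recalls spatial partition quantum groups and compares $u^{\overline{z}}$ with $\overline{u^z}$. Both theorems are then deduced in Section~\ref{sec:proj}.

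\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[n] := \{1, \dots, n\}$. A \emph{word} is a finite word in the colors $\circ$ and $\bullet$. Its length is $\abs{x}$, and the empty word is $1$. The word $\overline{x}$ arises from $x$ by reversing the order and exchanging the colors.

Matrices are indexed by arbitrary finite sets. For square matrices $v$ and $w$ over a unital $C^*$-algebra, put
\[
  \overline{v}^{\,i}_j := (v^i_j)^*, \qquad (v \otimes w)^{(i,k)}_{(j,\ell)} := v^i_j \, w^k_\ell .
\]
If $v$ and $w$ are unitary, so is $v \otimes w$. Given $u^\circ$ and $u^\bullet$, we set $u^x := u^{x_1} \otimes \dots \otimes u^{x_k}$ for $x = x_1 \cdots x_k$, and $u^1 := 1$.

\subsection{Compact matrix quantum groups}\label{sec:cmqg}

Let $A$ be a unital $C^*$-algebra and $V$ a finite-dimensional Hilbert space. We regard $u \in B(V) \otimes A$ as a matrix by choosing an orthonormal basis of $V$. The pair $G = (A, u)$ is a \emph{compact matrix quantum group} with \emph{fundamental representation} $u$ if the entries of $u$ generate $A$, the matrix $u$ is unitary, $\overline{u}$ is invertible, and
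\[
  \Delta(u^i_j) = \sum_k u^i_k \otimes u^k_j
\]
defines a unital $*$-homomorphism from $A$ to the minimal tensor product $A \otimes A$.

A \emph{unitary representation} of $G$ is a unitary matrix over $A$ whose entries obey the same formula. Tensor products of unitary representations are again unitary representations. The space $\Hom(v, w)$ of \emph{intertwiners} consists of all scalar matrices $T$ with $Tv = wT$.

If $w$ is a unitary representation and $\overline{w}$ is unitary as well, then $w$ and the $C^*$-subalgebra generated by its entries form a compact matrix quantum group, by restriction of $\Delta$. We call it the quantum group \emph{defined by} $w$. The \emph{projective version} $PG$ is the quantum group defined by $u \otimes \overline{u}$.

\section{Combinatorics of spatial partitions}\label{sec:comb}

This section involves no quantum groups. After recalling the definitions from~\cite{cebron16,faross24}, we express rigidity by bijections between sets of points. In this form, it visibly survives a renaming of the points.

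\subsection{Spatial partitions and their categories}

Fix $m \geq 1$. The \emph{layer} of a word $x$ is the set $L_m(x) := [\abs{x}] \times [m]$, where the point $(k, \ell)$ lies in \emph{column} $k$ and on \emph{level} $\ell$. We identify $L_m(xy)$ with $L_m(x) \sqcup L_m(y)$, and the layer of a single color with $[m]$.

A \emph{spatial partition} $p \in \PP^{(m)}(x, y)$ is a partition of the disjoint union of an upper layer $L_m(x)$ and a lower layer $L_m(y)$ into \emph{blocks}. The set of all of them is $\PP^{(m)}$. The partition $\id_x \in \PP^{(m)}(x,x)$ pairs each upper point with its lower copy. The tensor product $p \otimes q$ puts $q$ to the right of $p$, and the involution $p^*$ exchanges the layers. For $q \in \PP^{(m)}(x, y)$ and $p \in \PP^{(m)}(y, z)$, the composition $pq \in \PP^{(m)}(x, z)$ is formed by gluing along $L_m(y)$ and restricting the connected components to the two outer layers.

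Given $\nn = (n_1, \dots, n_m) \in \N^m$, we say that the points on level $\ell$ have \emph{dimension} $n_\ell$.

\begin{definition}
A set $\CC \subseteq \PP^{(m)}$ that contains $\id_\circ$ and $\id_\bullet$ and is stable under the three operations is a \emph{category}. We put $\CC(x,y) := \CC \cap \PP^{(m)}(x,y)$. The category is \emph{$\nn$-graded} if each block of each $p \in \CC$ consists of points of equal dimension. It is \emph{rigid} if there are $r \in \CC(1, {\circ}{\bullet})$ and $s \in \CC(1, {\bullet}{\circ})$ with
\begin{equation}\label{eq:conjugate}
  (r^* \otimes \id_\circ)(\id_\circ \otimes s) = \id_\circ,
  \qquad
  (s^* \otimes \id_\bullet)(\id_\bullet \otimes r) = \id_\bullet .
\end{equation}
\end{definition}

\subsection{Rigidity and matchings}

For a bijection $\mu \colon L_m(x) \to L_m(\overline{x})$, let $\pair{\mu} \in \PP^{(m)}(1, x\overline{x})$ be the partition of $L_m(x) \sqcup L_m(\overline{x})$ into the pairs $\{a, \mu(a)\}$. Accordingly, $\pair{\mu^{-1}} \in \PP^{(m)}(1, \overline{x}x)$.

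\begin{definition}
We call $\mu$ a \emph{matching for $x$ in $\CC$} if $\pair{\mu}$ and $\pair{\mu^{-1}}$ belong to $\CC$.
\end{definition}

Thus $\CC$ contains the \emph{base partitions of Cébron-Weber} precisely when the identity of $[m]$ is a matching for $\circ$. In an $\nn$-graded category, all matchings preserve dimensions.

\begin{lemma}\label{lem:matching}
A category is rigid if and only if it has a matching for $\circ$. In this case, it has a matching for every nonempty word.
\end{lemma}

\begin{proof}
The middle layer of $(r^* \otimes \id_\circ)(\id_\circ \otimes s)$ has three columns, with $r$ drawn on the first two and $s$ on the last two. The first equation in~\eqref{eq:conjugate} says that this picture has $m$ distinct connected components $K_1, \dots, K_m$ with $(1, \ell), (3, \ell) \in K_\ell$. No block meets both outer columns, so every $K_\ell$ meets the second column. That column has only $m$ points, whence
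\[
  K_\ell = \{ (1, \ell), (2, \sigma(\ell)), (3, \ell) \}
\]
for a permutation $\sigma$ of $[m]$. These sets are the components if and only if $r = \pair{\sigma}$ and $s = \pair{\sigma^{-1}}$. So the first equation holds exactly for such pairs, and by symmetry they satisfy the second one too. This proves the equivalence.

If $\sigma$ is a matching for $\circ$, then $\sigma^{-1}$ is one for $\bullet$. If $\mu$ and $\nu$ are matchings for $x$ and $y$, then their union $L_m(xy) \to L_m(\overline{y}\,\overline{x})$ is a matching for $xy$, since its two partitions are
\[
  (\id_x \otimes \pair{\nu} \otimes \id_{\overline{x}}) \, \pair{\mu}
  \qquad \text{and} \qquad
  (\id_{\overline{y}} \otimes \pair{\mu^{-1}} \otimes \id_y) \, \pair{\nu^{-1}} . \qedhere
\]
\end{proof}

\subsection{Renaming points}\label{sec:renaming}

Fix $\nn \in \N^m$ and a word $z$ of length $d \geq 1$. For any word $x$, let $\hat{x}$ be the word obtained by substituting $z$ for each $\circ$ and $\overline{z}$ for each $\bullet$. We now regard $d$ columns on $m$ levels as one column on $md$ levels.

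\begin{definition}
A \emph{renaming} for $z$ is a pair of bijections
\[
  \beta_\circ \colon [md] \to L_m(z), \qquad \beta_\bullet \colon [md] \to L_m(\overline{z})
\]
such that $\beta_\circ(\ell)$ and $\beta_\bullet(\ell)$ have the same dimension $n'_\ell$ for each $\ell$. We put $\nn' := (n'_1, \dots, n'_{md})$.
\end{definition}

Applying these bijections column by column gives bijections $\beta_x \colon L_{md}(x) \to L_m(\hat{x})$. They preserve dimensions, taken with respect to $\nn'$ and $\nn$. Carrying the blocks along $\beta_x \sqcup \beta_y$ gives bijections
\begin{equation}\label{eq:beta}
  \beta \colon \PP^{(md)}(x, y) \to \PP^{(m)}(\hat{x}, \hat{y}).
\end{equation}

\begin{example}\label{ex:flat}
The functor $\Flat_{m,z}$ of \cite[Definitions~3.19 and~3.21]{faross24} is by definition the map $\beta$ given by
\[
  \beta_\circ(\ell + km) = (k + 1, \ell), \qquad \beta_\bullet(\ell + km) = (d - k, \ell)
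\]
for $\ell \in [m]$ and $0 \leq k < d$. Both points have dimension $n_\ell$. So this is a renaming, and $\nn'$ is the $d$-fold repetition of $\nn$.
\end{example}

\begin{lemma}\label{lem:category}
Let $\CC \subseteq \PP^{(m)}$ be an $\nn$-graded rigid category and $\beta$ a renaming for $z$. Then $\beta^{-1}(\CC)$ is an $\nn'$-graded rigid category. If $\mu$ is a matching for $z$ in $\CC$, then $\tau := \beta_\bullet^{-1} \mu \beta_\circ$ is a matching for $\circ$ in $\beta^{-1}(\CC)$.
\end{lemma}

\begin{proof}
Upper and lower layers are renamed by the same bijections, so $\beta$ preserves identities, involutions and compositions. It preserves tensor products because $\beta_{xy} = \beta_x \sqcup \beta_y$. Hence $\beta^{-1}(\CC)$ is a category, and it is $\nn'$-graded because the $\beta_x$ preserve dimensions. Further, $\beta(\pair{\tau}) = \pair{\mu}$ and $\beta(\pair{\tau^{-1}}) = \pair{\mu^{-1}}$, so $\tau$ is a matching. By Lemma~\ref{lem:matching}, some $\mu$ exists and $\beta^{-1}(\CC)$ is rigid.
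\end{proof}

\section{From matchings to conjugate representations}\label{sec:qg}

We now pass to quantum groups. A \emph{labeling} of a layer assigns to each point of dimension $n$ an element of $[n]$. The labelings of one column form the set $[\nn] := [n_1] \times \dots \times [n_m]$, and those of $L_m(x)$ form the set $[\nn]^{\abs{x}}$. For $p \in \PP^{(m)}(x, y)$ and labelings $j$ of the upper and $i$ of the lower layer, put
\[
  (T_p)^i_j := \begin{cases}
    1 & \text{if $j \sqcup i$ is constant on every block of $p$}, \\
    0 & \text{otherwise}.
  \end{cases}
\]

\begin{definition}\label{def:spatial}
Let $\CC \subseteq \PP^{(m)}$ be an $\nn$-graded rigid category. A compact matrix quantum group $G$ is a \emph{spatial partition quantum group with category $\CC$} if it has unitary representations $u^\circ$ and $u^\bullet$ indexed by $[\nn]$, where $u^\circ$ is the matrix of the fundamental representation in some orthonormal basis, such that
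\begin{equation}\label{eq:spatial}
  \Hom(u^x, u^y) = \Span \{ T_p \mid p \in \CC(x, y) \}
  \qquad \text{for all words $x, y$}.
\end{equation}
\end{definition}

This is \cite[Definition~4.4]{faross24}, written in the bases $(Qe_i)$ of $V$ and $(\overline{Qe_i})$ of $\overline{V}$ given by the unitary $Q \colon \C^{\nn} \to V$ appearing there. In~\cite{faross24}, the same condition is also expressed by calling $G$ \emph{equivalent to} $G_{\nn}(\CC)$.

\begin{lemma}\label{lem:conjugate}
Let $G$ be as in Definition~\ref{def:spatial} and let $\mu$ be a matching for $z$ in $\CC$. Let $\pi(i) := i \mu^{-1}$ be the induced bijection from the labelings of $L_m(z)$ to those of $L_m(\overline{z})$. Then
\[
  (u^{\overline{z}})^{\pi(j)}_{\pi(k)} = \big( (u^z)^j_k \big)^* \qquad \text{for all $j, k$}.
\]
In other words, $u^{\overline{z}}$ is the matrix $\overline{u^z}$ with its indices renamed by $\pi$.
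\end{lemma}

\begin{proof}
The column vector $T_{\pair{\mu}}$ has the entry $\delta_{ij}$ at $(i, \pi(j))$. By~\eqref{eq:spatial}, it is fixed by $u^z \otimes u^{\overline{z}}$, that is,
\[
  \sum_k (u^z)^i_k \, (u^{\overline{z}})^{\pi(j)}_{\pi(k)} = \delta_{ij}.
\]
The claim follows, since the only right inverse of the unitary $u^z$ is its adjoint.
\end{proof}

\section{Projective versions and base partitions}\label{sec:proj}

Throughout this section, $G$ is a spatial partition quantum group with $\nn$-graded category $\CC \subseteq \PP^{(m)}$, and $z$ is a word of length $d \geq 1$. We prove one theorem for all renamings and then specialize it twice.

\subsection{Tensor powers}

By Lemmas~\ref{lem:matching} and~\ref{lem:conjugate}, the matrix $\overline{u^z}$ agrees with the unitary $u^{\overline{z}}$ up to the names of the indices. Therefore $u^z$ defines a quantum group $G^z$ as in Section~\ref{sec:cmqg}. The entries of $u^{\overline{z}}$ lie in its $C^*$-algebra, so $u^{\overline{z}}$ is a unitary representation of $G^z$.

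\begin{theorem}\label{thm:main}
For every renaming $\beta$ for $z$, the quantum group $G^z$ is a spatial partition quantum group with category $\DD := \beta^{-1}(\CC)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:category}, $\DD$ is an $\nn'$-graded rigid category. For each word $x$, identify the labelings of $L_{md}(x)$ with those of $L_m(\hat{x})$ by means of the dimension-preserving bijection $\beta_x$. Then
\[
  w^\circ := u^z \qquad \text{and} \qquad w^\bullet := u^{\overline{z}}
\]
are unitary representations of $G^z$ indexed by $[\nn']$, and $w^\circ$ is the fundamental one. For all words $x$ and all $p \in \PP^{(md)}$, we have equalities of matrices
\[
  w^x = u^{\hat{x}} \qquad \text{and} \qquad T_p = T_{\beta(p)}.
\]
The first holds because $\beta_x$ is defined column by column. The second holds because blocks and labels are carried along by the same bijection of points. Now~\eqref{eq:spatial} and the bijectivity of~\eqref{eq:beta} give
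\begin{align*}
  \Hom(w^x, w^y) = \Hom(u^{\hat{x}}, u^{\hat{y}})
  &= \Span \{ T_q \mid q \in \CC(\hat{x}, \hat{y}) \} \\
  &= \Span \{ T_p \mid p \in \DD(x, y) \}. \qedhere
\end{align*}
\end{proof}

Flattening yields Theorem~\ref{thm:A}.

\begin{corollary}\label{cor:projective}
$G^z$ and $PG$ are spatial partition quantum groups with categories $\Flat_{m,z}^{-1}(\CC)$ and $\Flat_{m,{\circ}{\bullet}}^{-1}(\CC)$, graded by $(\nn \cdots \nn)$ and $(\nn\,\nn)$ respectively.
\end{corollary}

\begin{proof}
For $G^z$, apply Theorem~\ref{thm:main} to Example~\ref{ex:flat}. By Lemma~\ref{lem:conjugate} for the word $\circ$, the matrix $u^\bullet$ is $\overline{u^\circ}$ with permuted indices. Hence $\overline{u^\circ}$ is unitary, and $u^\circ \otimes u^\bullet$ is the matrix of $u^\circ \otimes \overline{u^\circ}$ in a permuted basis. Thus $PG = G^{{\circ}{\bullet}}$.
\end{proof}

\subsection{Base partitions}

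Renaming the black points along a matching yields Theorem~\ref{thm:B}.

\begin{corollary}\label{cor:base}
$G^z$, and in particular $G = G^\circ$, is a spatial partition quantum group with a category that contains the base partitions of Cébron-Weber. Its two representations then satisfy $w^\bullet = \overline{w^\circ}$.
\end{corollary}

\begin{proof}
Choose a matching $\mu$ for $z$ and any bijection $\beta_\circ \colon [md] \to L_m(z)$, and put $\beta_\bullet := \mu \beta_\circ$. This is a renaming since $\mu$ preserves dimensions. By Theorem~\ref{thm:main}, $G^z$ has the category $\beta^{-1}(\CC)$, in which the identity is a matching for $\circ$ by Lemma~\ref{lem:category}. For this matching, Lemma~\ref{lem:conjugate} reads $w^\bullet = \overline{w^\circ}$.
\end{proof}

\begin{remark}
Suppose that $\CC$ already contains the base partitions of Cébron-Weber. Then the proof of Lemma~\ref{lem:matching} gives the matching $\mu(k, \ell) = (d + 1 - k, \ell)$ for $z$, and Example~\ref{ex:flat} satisfies $\beta_\bullet = \mu \beta_\circ$. So $\Flat_{m,z}^{-1}(\CC)$ contains these base partitions as well. Hence, with two colors, Theorem~\ref{thm:A} also holds entirely within the setting of Cébron-Weber.
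\end{remark}

\end{document}
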